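# Non-Vanishing Low Temperature Susceptibility of Spin-1/2 Heisenberg Ladders with an Odd Number of Legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the uniform susceptibility $\chi(T)$ of an antiferromagnetic Heisenberg ladder with an odd number $n$ of legs stays above a positive constant as $T\to0$, for all couplings. At every temperature, the susceptibility per rung and the spin correlation length obey $1-e^{-1/\xi}\le2\pi^2T\chi$. This gives $\liminf_{T\to0}\chi\ge1/(4\pi^2\rho_s)\ge1/(4\pi nJ)$, where $\rho_s$ is the spin stiffness and $J$ the coupling along the legs. The first of these bounds is the value predicted by field theory. In fields of the order of the temperature, the response per rung has a lower bound independent of $n$.

&nbsp;

Antiferromagnetic spin-1/2 ladders fall into two classes according to the parity of their width [1]. The uniform susceptibility shows the difference directly. Frischmuth, Ammon and Troyer [2] computed it by Quantum Monte Carlo for up to six legs and found activated behavior for even widths. For odd widths the susceptibility per rung appeared to approach a nonzero constant, nearly the same for one, three and five legs. They interpreted this with the $k=1$ Wess-Zumino-Witten (WZW) model, in which $\chi(0)=1/(2\pi v)$ and $v$ is the spin velocity. Further simulations and effective chain models support this picture [3,4].

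Earlier exact results do not decide whether the constant is nonzero. The Bethe ansatz gives $\chi(0)=1/(\pi^2J)$ for the single chain [5], but does not extend to these ladders. The Lieb-Schultz-Mattis argument [6] excludes a unique gapped ground state at odd width. Like the dichotomy of Aizenman and Nachtergaele for chains [7], it allows a dimerized phase, in which $\chi$ would be activated. Moreover, a vanishing gap would not by itself keep $\chi$ away from zero. The effect of the same obstruction on thermal charge fluctuations was studied in [8]. Recent work establishes gaps for the spin-1 chain [9], for the 2-leg-ladder at $J_\perp=4J$ [10], and for bipartite antiferromagnets in a staggered field [11,12]. We know of no lower bound on $\chi(T\to0)$ for odd $n\ge3$.

In this letter we prove such bounds. We consider

$$
H=J\sum_{x,j}\vec S_{x,j}\cdot\vec S_{x+1,j}+J_\perp\sum_{x,j}\vec S_{x,j}\cdot\vec S_{x,j+1}, \tag{1}
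$$

with $J,J_\perp>0$, rungs $1\le x\le L$, legs $1\le j\le n$, and $n$ odd. We use open ends, which does not affect the free energy. Let $M_x=\sum_jS^z_{x,j}$, $M=\sum_xM_x$, $\beta=1/T$, and

$$
Z_L(r)=\mathrm{Tr}\,e^{-\beta H+rM},\qquad P(r)=\lim_{L\to\infty}\frac1L\ln\frac{Z_L(r)}{Z_L(0)} .
$$

The magnetization per rung in a field $h$ is $m(T,h)=P'(\beta h)$, and $\chi(T)=\beta P''(0)$. The correlation length of the infinite ladder is defined by $e^{-1/\xi}=\limsup_{x\to\infty}\max_j|\langle S^z_{0,j}S^z_{x,j}\rangle|^{1/x}$.

Our first result is that, at every temperature,

$$
1-e^{-1/\xi(T)}\le2\pi^2\,T\chi(T). \tag{2}
$$

From it we obtain, for all $J_\perp$ and all $T\le nJ/\pi$,

$$
\frac{1}{4\pi nJ}\Big(1-\frac{\pi T}{2nJ}\Big)\le\chi(T)\le\frac{n}{4J}. \tag{3}
$$

The upper bound is a known consequence of reflection positivity [13]. In terms of the ground state spin stiffness $\rho_s$, defined in Eq. (15), the lower bound improves to

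$$
\liminf_{T\to0}\chi(T)\ge\frac{1}{4\pi^2\rho_s}. \tag{4}
$$

Our last result does not depend on the width. With $\bar v=4(eJ+J_\perp)$, where $e$ is Euler's number, every odd-leg-ladder satisfies

$$
m(T,h)\ge\frac{h}{6\pi^2\bar v}\qquad\text{for } T\le\frac{\bar v}{\pi},\quad \pi T\le h\le2\pi\sqrt{\bar vT}. \tag{5}
$$

In the WZW model $1/\xi\simeq\pi T/v$ and $\rho_s=v/2\pi$, so that (2) and (4) become equalities as $T\to0$. The Bethe ansatz values for the chain [5,14,15] saturate both. Neither field theory nor the Bethe ansatz is used in the proofs.

We work with a transfer operator along the legs in continuous imaginary time, as in [7,9]. Rotating the spins with $x+j$ odd by $\pi$ about the $y$ axis turns each $\vec S\cdot\vec S$ into $\frac14-\Pi$, where

$$
\Pi=\tfrac12\sum_{s,s'=\pm}|ss\rangle\langle s's'| .
$$

We drop the constants and write $\sigma_{x,j}$ for $2S^z_{x,j}$ in this frame. Expanding $e^{-\beta H}$ in the operators $\Pi$ gives a positive measure on spin histories $\sigma_{x,j}(\tau)$, $0\le\tau<\beta$, and on bond events. An event applies $|s\rangle\langle s'|$ to both spins of a bond and has weight $J/2$ or $J_\perp/2$.

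We call the set of events $(\tau,j,s,s')$ between rungs $x$ and $x+1$ the column $a_x$. Columns with $k$ events carry the measure $da=(J/2)^kd\tau_1\cdots d\tau_k/k!$, summed over the labels. The total mass is $e^{2nJ\beta}$, and the empty column $\emptyset$ has mass one.

Let $K(a,b)$ be the total weight of a single rung between columns $a$ and $b$. It is the trace of a time-ordered product of rung propagators and of the operators $|s\rangle\langle s'|$ prescribed by $a$ and $b$. Hence $K$ is symmetric and $0\le K\le2^ne^{n\beta J_\perp}$. We split $K(a,b)=\sum_\mu K(a,b;\mu)$ according to the value of $\mu=\frac12\sum_j(-1)^j\sigma_j(0)$ on this rung. In the original frame $M_x=(-1)^x\mu$.

To absorb this sign, let $\bar b$ be the column $b$ with all spin labels reversed, and put

$$
A(a,b;\mu)=K(a,\bar b;\mu),\qquad A_r(a,b)=\sum_\mu A(a,b;\mu)\,e^{r\mu}.
$$

Spin reversal symmetry, $K(\bar a,\bar b;-\mu)=K(a,b;\mu)$, gives

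$$
Z_L(r)=A_r^L(\emptyset,\emptyset),\qquad A(b,a;\mu)=A(a,b;-\mu). \tag{6}
$$

We restrict all operators to the columns with $K^k(\emptyset,a)>0$ for some $k$, since no others contribute. On this set $K$ and $A_r$ are compact and irreducible. They are aperiodic because $K(\emptyset,\emptyset)>0$. By Jentzsch's theorem [16], the spectral radius of such a kernel is a simple eigenvalue with positive left and right eigenfunctions, and all other eigenvalues are smaller in modulus.

We normalize the top eigenvalue of $K$ to one and call its normalized eigenfunction $\Omega$. The top eigenvalue of $A_r$ is then $e^{P(r)}$, so $P$ is analytic on the real axis. Expectations in the infinite ladder are obtained by using $\Omega$ as the boundary vector at both ends. Let $\lambda<1$ be the largest modulus of the other eigenvalues of $K$. The operator $A_0$ is the product of $K$ and the spin reversal, which commutes with $K$ and fixes $\Omega$. Therefore $A_0\Omega=\Omega$ and $A_0\ge-\lambda$.

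We first relate $\lambda$ to the magnetic response. Fix $r>0$, let $\eta_+$ and $\eta_-$ be the positive right and left eigenfunctions of $A_r$, and define

$$
\varphi=\frac1{2r}\ln\frac{\eta_+}{\eta_-},\qquad Y=\mu+\varphi(b)-\varphi(a),\qquad B_r(a,b)=\sum_\mu A(a,b;\mu)\,e^{rY}.
$$

Both $B_r$ and its transpose map the positive function $\sqrt{\eta_+\eta_-}$ to $e^{P(r)}\sqrt{\eta_+\eta_-}$. Schur's test therefore gives $\|B_r\|\le e^{P(r)}$. Let $\mathbb E$ denote the average with the probability measure $\Omega(a)A(a,b;\mu)\Omega(b)\,da\,db$. By (6), $Y$ is symmetrically distributed, and so

$$
\mathbb E\cosh rY=\langle\Omega,B_r\Omega\rangle\le e^{P(r)}. \tag{7}
$$

This is an equilibrium form of the parabolic bound on currents in Markov chains [17].

The parity of $n$ enters through $e^{2\pi i\mu}=-1$. The normalized trial function $F=e^{2\pi i\varphi}\Omega$ plays the role of the twisted state of [6], and

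$$
-\lambda\le\langle F,A_0F\rangle=\mathbb E\,e^{2\pi i[\varphi(b)-\varphi(a)]}=-\mathbb E\cos2\pi Y .
$$

Since $1-\cos2\pi Y\le2\pi^2Y^2\le4\pi^2(\cosh rY-1)/r^2$, we obtain

$$
1-\lambda\le4\pi^2\,\frac{e^{P(r)}-1}{r^2}\qquad\text{for all } r>0. \tag{8}
$$

As $r\to0$, the right side tends to $2\pi^2T\chi$.

To obtain (2) it remains to show that $\lambda=e^{-1/\xi}$. This is the step that fails in a dimerized phase, where the slowest mode is a singlet and does not appear in the spin correlations. For classical ferromagnets, domination by the two-point function follows from correlation inequalities [18]. Here we use the Lee-Yang theorem. Its connection with spectral gaps in a nonzero field goes back to [19] and was extended to quantum magnets in [11,12]. We need it at zero field.

The theorem of Asano, Suzuki and Fisher [20], in the form stated in [11], applies to bond terms $-w_z\sigma^z\sigma^z+w_x\sigma^x\sigma^x+w_y\sigma^y\sigma^y$ with $w_z\ge|w_x|,|w_y|$. The rotated bonds are of this type. It states that the Trotterized partition function, with an independent field at each site and time slice, does not vanish when all fields have positive real part.

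By Hurwitz's theorem we may set unwanted fields to zero, take the Trotter limit and let $L\to\infty$, since each limit is positive for real fields. Thus, for finitely many space-time points $p_i$,

$$
\Phi(z)=\Big\langle\exp\sum_iz_i\sigma(p_i)\Big\rangle\ne0\qquad\text{if all }\mathrm{Re}\,z_i>0 .
$$

In this domain write $\Phi=c_+e^{z_i}+c_-e^{-z_i}$. Hurwitz's theorem applied to $z_i\to+\infty$ gives $c_+\ne0$, and the absence of zeros then gives $|c_-|\le|c_+|$. Consequently, by continuity up to the boundary,

$$
\mathrm{Re}\,\partial_i\ln\Phi\ge0\qquad\text{if all }\mathrm{Re}\,z_k\ge0\text{ and }\Phi\ne0. \tag{9}
$$

Spin correlations are $O(\lambda^x)$, so we may assume $\lambda>0$. Let $\psi_\nu$ be real orthonormal eigenfunctions spanning the eigenspaces of $K$ with eigenvalues $\pm\lambda$. Choose points $p_i$ to the left of column $0$ and define

$$
f_0(z)=\big\langle e^{\sum_iz_i\sigma(p_i)}\big\rangle,\qquad f_\nu(z)=\Big\langle\frac{\psi_\nu(a_0)}{\Omega(a_0)}\,e^{\sum_iz_i\sigma(p_i)}\Big\rangle .
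$$

Then $f_0(0)=1$ and $f_\nu(0)=0$. Put fields $z'$ on the mirror images of the $p_i$ to the right of column $\ell$, with $\ell$ even. The spectral decomposition of $K^\ell$ gives, uniformly near $z=z'=0$,

$$
\ln\Phi(z,z')=\ln f_0(z)+\ln f_0(z')+\lambda^\ell\,U(z,z')+o(\lambda^\ell),
$$

$$
U(z,z')=\sum_\nu\frac{f_\nu(z)f_\nu(z')}{f_0(z)f_0(z')}. \tag{10}
$$

For imaginary $z$, spin reversal symmetry makes $\partial_i\ln f_0(z)$ imaginary. Letting $\ell\to\infty$ in (9), we find that $\mathrm{Re}\,\partial_{z_i}U(z,z')\ge0$ for small imaginary $z$ and small $z'$ with $\mathrm{Re}\,z'_k\ge0$.

Suppose that no single spin couples to any $\psi_\nu$, that is, $\nabla f_\nu(0)=0$ for all $\nu$ and all choices of points. For a vector $y$ with positive entries, the analytic function $\zeta\mapsto\partial_{z_i}U(z,\zeta y)$ then vanishes to second order at $\zeta=0$. It also has non-negative real part for small $\zeta$ in the right half plane. A leading term proportional to $\zeta^d$ with $d\ge2$ would violate this, so the function is zero.

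By analytic continuation $\partial_{z_i}U\equiv0$, and hence $U(z,z')=U(0,z')=0$. Setting $z=z'$ real gives $f_\nu\equiv0$. Thus $u(a_0)=\psi_\nu(a_0)/\Omega(a_0)$ is uncorrelated with every function of the spin histories to the left of column $0$. By reflection, the same holds on the right.

This is impossible. Given all spin histories, different columns are independent: the events with $s\ne s'$ are the simultaneous jumps of the two spins of a bond, and the events with $s=s'$ form a Poisson process on the times at which these spins agree. In $\langle u(a_0)u(a_1)\rangle$ we may therefore replace $u(a_1)$ by its conditional mean. That mean depends only on the histories of rungs $1$ and $2$, which lie to the right of column $0$. So this correlation vanishes, whereas the eigenvalue equation gives $\langle u(a_0)u(a_1)\rangle=\pm\lambda$.

Hence some spin couples to some $\psi_\nu$. Let $K[\sigma]$ denote the kernel with this spin $\sigma_j(\tau)$ inserted. Removing intermediate factors of $K$ shows that $\langle\psi_\nu,K[\sigma]\Omega\rangle\ne0$. For even $\ell$, all terms in the spectral sum for $\langle\sigma_{0,j}(\tau)\sigma_{\ell+1,j}(\tau)\rangle$ are non-negative, and one of them is a positive multiple of $\lambda^\ell$. This correlation does not depend on $\tau$, so

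$$
\lambda=e^{-1/\xi}, \tag{11}
$$

and (2) is proved.

We also need a finite ladder version. The function $K^R(\cdot,\emptyset)$ converges to $\Omega(\emptyset)\Omega$, so for a fixed large $R$ it can replace $\Omega$ in the overlap above. Take $L=\ell+2R+2$ and the sites $p=(R+1,j)$, $q=(L-R,j)$. By $SU(2)$ symmetry, in the original frame,

$$
|\langle S^+_pS^-_q\rangle_L|\ge c\,e^{-\ell/\xi}\qquad\text{for all even }\ell, \tag{12}
$$

with $c>0$ independent of $\ell$. From now on we use the original frame.

We turn to upper bounds on $\xi$, using a dressed version of the complex rotation method [21]. Let $X=\sum_xxM_x$. Let $w$ be a Hermitian operator on finitely many rungs which commutes with $M$, and let $W$ be the sum of its translates. Put $V=e^{\kappa W}e^{\kappa X}$ and $H_\kappa=VHV^{-1}$.

For small $\kappa>0$, the commutator series for conjugating a local operator by $e^{\kappa W}$ converges uniformly in $L$. In particular $\|VS^+_pS^-_qV^{-1}\|\le Ce^{-\kappa\ell}$. Any matrix $G$ satisfies $\|e^G\|_1\le\mathrm{Tr}\,e^{\mathrm{Re}\,G}$, where $\mathrm{Re}\,G=(G+G^\dagger)/2$ [22]. Therefore

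$$
|\langle S^+_pS^-_q\rangle_L|\le Ce^{-\kappa\ell}\,\frac{\mathrm{Tr}\,e^{-\beta\,\mathrm{Re}H_\kappa}}{\mathrm{Tr}\,e^{-\beta H}}. \tag{13}
$$

For $w=0$ there is no restriction on $\kappa$, and

$$
\mathrm{Re}\,H_\kappa=H+(\cosh\kappa-1)J\sum_{x,j}\big(S^x_{x,j}S^x_{x+1,j}+S^y_{x,j}S^y_{x+1,j}\big).
$$

The ground state energy of the $XY$ chain is $-1/\pi$ per bond [6]. Comparing (12) and (13) as $\ell\to\infty$, we get

$$
1/\xi\ge\kappa-\beta nJ(\cosh\kappa-1)/\pi .
$$

For $\kappa=\pi T/(nJ)\le1$ the right side is at least $\kappa/2-\kappa^3/22$. Hence $1-e^{-1/\xi}\ge\frac\kappa2(1-\frac\kappa2)$, and (2) gives the lower bound in (3).

For the upper bound, close the ladder into a ring of even length and write each $S^zS^z$ leg term as $\frac J2(S^z_{x,j}+S^z_{x+1,j})^2$ plus a constant. Gaussian domination [13], applied to reflections which cut only leg bonds, states that shifting these brackets by real constants cannot increase the partition function. A uniform shift gives $P(r)\le nTr^2/(8J)$, which completes (3).

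For general $w$ the term of first order in $\kappa$ is anti-Hermitian. Thus $\mathrm{Re}\,H_\kappa=H-\frac12\kappa^2D+O(\kappa^3L)$, with

$$
D=[X,[H,X]]+2[W,[H,X]]+[W,[H,W]]. \tag{14}
$$

Up to boundary terms, $D$ is the sum of the translates of a local operator $d_w$. We define

$$
\rho_s=\inf_w\,\max_\omega\,\omega(d_w), \tag{15}
$$

where $\omega$ runs over the translation invariant states of minimal energy per rung. This is Kohn's formula [23] for the stiffness of the infinite ladder, written as a variational principle: in a ground state, minimizing (14) over $W$ subtracts the second order current response from the diamagnetic term $[X,[H,X]]$. The choice $w=0$ shows that $\rho_s\le nJ/\pi$.

Take any positive $\rho>\rho_s$, choose $w$ with $\max_\omega\omega(d_w)<\rho$, and set $\kappa=T/\rho$. By the Peierls-Bogoliubov inequality, the logarithm of the ratio of traces in (13) is at most $\beta\langle H-\mathrm{Re}\,H_\kappa\rangle$, evaluated in the Gibbs state of $\mathrm{Re}\,H_\kappa$. Average this state over translations and let $L\to\infty$ along a subsequence. The energy per rung of the resulting state exceeds the minimum by at most $nT\ln2+O(\kappa^2)$. Its limit points as $T\to0$ therefore have minimal energy, and its expectation of $d_w$ is below $\rho$ for small $T$. Equations (12) and (13) now give

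$$
1/\xi\ge\kappa-\tfrac12\beta\kappa^2\rho-O(\beta\kappa^3)=\frac{T}{2\rho}-O(T^2).
$$

By (2), $\liminf\chi\ge1/(4\pi^2\rho)$. The upper bound in (3) forces $\rho_s>0$, and letting $\rho\to\rho_s$ proves (4).

Next we consider strong rungs. In [2] the ladder was mapped to a single chain to first order in $J/J_\perp$. Equation (4) controls this mapping from below, with the limit $T\to0$ taken first. An isolated rung has a doublet ground state [24], within which $\vec S_{x,j}$ acts as $\gamma_j\vec s_x$ for a spin-1/2 operator $\vec s_x$. The effective coupling is $J_{\rm eff}=J\sum_j\gamma_j^2$. It equals $J$ for three legs and $1.017J$ for five [2].

As $J_\perp\to\infty$, comparison of energies shows that every limit of minimizing states is supported on the doublets and minimizes the energy of the effective chain. Take a trial operator $w$ for this chain and extend it by zero outside the doublets. Then $W$ and $X$ commute with the rung terms and with the doublet projectors. So $d_w$ does not depend on $J_\perp$, and on the doublets it reduces to the corresponding operator of the chain. It follows that $\limsup_{J_\perp\to\infty}\rho_s\le\rho_1J_{\rm eff}$, where $\rho_1\le1/\pi$ is the stiffness (15) of the chain with unit coupling. Hence

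$$
\liminf_{J_\perp\to\infty}\,\liminf_{T\to0}\chi(T)\ge\frac1{4\pi^2\rho_1J_{\rm eff}}\ge\frac1{4\pi J_{\rm eff}}. \tag{16}
$$

With the Bethe ansatz value $\rho_1=1/4$ [15], the middle expression is $1/(\pi^2J_{\rm eff})$, exactly the prediction of the mapping. Table I lists the explicit bounds, which do not use this value.

Finally, we consider the dependence on the width. The lower bound (3) decreases as $1/n$, because the stiffness of a wide ladder could be large. To prove (5) we show that a long correlation length itself forces a large magnetic response. We may assume $\lambda>0$, since otherwise (19) below is trivial.

For complex $\theta=r+i\alpha$ and the sites of Eq. (12), define

$$
g(\theta)=\frac{\mathrm{Tr}\,(e^{-\beta H+\theta M}S^+_pS^-_q)}{Z_L(0)},\qquad
\Gamma(t)=\frac{\mathrm{Tr}\,(e^{-\beta H+\theta M}[S^+_p(t),S^-_q])}{Z_L(0)},
$$

where $t$ is real time. The imaginary part $\alpha$ shifts the Matsubara frequencies of $S^+$ away from zero. We can therefore adapt Hastings' argument for fermions [25].

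In a joint eigenbasis of $H$ and $M$, each term of $g$ with energy difference $E$ appears in $\Gamma(t)$ multiplied by $e^{iEt}(1-e^{\beta E-\theta})$. We invert this factor using

$$
\frac1{1-e^y}=\frac12-\frac12\coth\frac y2,\qquad \mathrm{p.v.}\!\int_{-\infty}^\infty\frac{e^{zt}\,dt}{\sinh\pi t}=\tan\frac z2\quad(|\mathrm{Re}\,z|<\pi).
$$

Since $\Gamma(0)=0$, the result for $0<\alpha\le\pi$ is

$$
g(\theta)=-\frac i2\int_{-\infty}^\infty\frac{e^{(\pi-\alpha+ir)t}}{\sinh\pi t}\,\Gamma(-\beta t)\,dt. \tag{17}
$$

Negative $\alpha$ follows by complex conjugation. Moreover $|\Gamma(t)|\le\|[S^+_p(t),S^-_q]\|\,Z_L(r)/Z_L(0)$.

The Lieb-Robinson expansion [26] bounds this commutator by $2\sum_{k\ge1}(2|t|)^k/k!$ times the sum, over sequences of $k$ successively overlapping bonds leading from $p$ to $q$, of the product of their norms. After a constant shift the norms are $J/2$ and $J_\perp/2$. Each sequence contains more than $\ell$ leg bonds. If every leg bond is given an extra factor $e$, the sum over each next bond is at most $2(eJ+J_\perp)$. Hence

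$$
\|[S^+_p(t),S^-_q]\|\le2\min\{1,\;e^{-\ell}(e^{\bar v|t|}-1)\}.
$$

We split the integral (17) at $|t|=\ell T/\bar v$ and use $|\alpha|\le\pi\le\beta\bar v$. This gives

$$
|g(\theta)|\le\frac{C\ell}{|\alpha|}\,\frac{Z_L(r)}{Z_L(0)}\,e^{-|\alpha|\ell T/\bar v}, \tag{18}
$$

with $C$ independent of $\ell$ and $\theta$.

The function $g$ is entire. By Jensen's inequality for analytic functions, $\ln|g(0)|$ is at most the average of $\ln|g|$ over the circle $|\theta|=\pi$. On this circle the average of $|\alpha|$ is $2$, and $\ln|\alpha|$ is integrable. The average of $P(r)$ is at most $2P(\pi)/\pi$, because $P$ is even and convex with $P(0)=0$. We insert (12) and (18), divide by $\ell$ and let $\ell\to\infty$, to obtain

$$
\frac1\xi+\frac2\pi P(\pi)\ge\frac{2T}{\bar v}. \tag{19}
$$

All prefactors which depend on $n$ have dropped out.

Put $\epsilon=T/\bar v\le1/\pi$ and suppose that $P(\pi)<\epsilon/4$. Then (19) gives $1/\xi>1.8\epsilon$, so $1-e^{-1/\xi}>1.2\epsilon$. But (8) at $r=\pi$ and (11) give $1-e^{-1/\xi}<4(e^{\epsilon/4}-1)<1.1\epsilon$. This contradiction shows that

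$$
P(\pi)\ge\frac{T}{4\bar v}. \tag{20}
$$

To reach larger fields we show that $(e^{P(r)}-1)/r^2$ is non-decreasing. Let $0<r'<r$ and $\delta=(r'/r)^2$. Keep the variable $Y$ constructed at $r$, and let $B'(a,b)=\sum_\mu A(a,b;\mu)e^{r'Y}$. Since $\cosh r'Y\le1-\delta+\delta\cosh rY$, the symmetric part of $B'$ has norm at most $1-\delta+\delta e^{P(r)}$. For a non-negative kernel this norm bounds the numerical radius, and hence the spectral radius. The functions $\varphi$ cancel in $B'^L(\emptyset,\emptyset)=A_{r'}^L(\emptyset,\emptyset)$, so the spectral radius is at least $e^{P(r')}$. This is the stated monotonicity.

For $r=\beta h\ge\pi$, Eq. (20) therefore implies

$$
P(r)\ge\ln\Big(1+\frac{h^2}{4\pi^2\bar vT}\Big).
$$

In the range of (5) the fraction is at most one, so the logarithm is at least $\ln2$ times this fraction. Convexity gives $m\ge P(r)/r\ge h\ln2/(4\pi^2\bar v)$, which proves (5).

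The nonzero low temperature susceptibility seen in [2] thus holds for every odd width and all antiferromagnetic couplings, and the WZW value $1/(4\pi^2\rho_s)$ is a rigorous lower bound. In the field range of (5), the response per rung cannot decrease to zero with the width. We have not proved that $\chi(T)$ converges as $T\to0$, or that equality holds in (4). A width-independent lower bound in strictly zero field also remains open, as does the width-independent upper bound suggested by the data of [2].

**Table I.** Lower bounds on $J\chi$ per rung as $T\to0$, from Eqs. (3) and (16), compared with reference values. The last reference value is $J/(2\pi v)$ with the estimate $v=1.81J$ of [3].

| number of legs | $J_\perp/J$ | proved lower bound | reference value |
|---|---|---|---|
| 1 | – | 0.079 | 0.101 [5] |
| 3 | $\to\infty$ | 0.079 | 0.101 [2] |
| 5 | $\to\infty$ | 0.078 | 0.100 [2] |
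| 3 | 1 | 0.026 | 0.088 [3] |

---

[1] E. Dagotto and T. M. Rice, Science **271**, 618 (1996).

[2] B. Frischmuth, B. Ammon and M. Troyer, cond-mat/9601025.

[3] B. Frischmuth, S. Haas, G. Sierra and T. M. Rice, cond-mat/9606183.

[4] M. Greven, R. J. Birgeneau and U.-J. Wiese, Phys. Rev. Lett. **77**, 1865 (1996).

[5] R. B. Griffiths, Phys. Rev. **133**, A768 (1964); S. Eggert, I. Affleck and M. Takahashi, Phys. Rev. Lett. **73**, 332 (1994).

[6] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); I. Affleck and E. H. Lieb, Lett. Math. Phys. **12**, 57 (1986); I. Affleck, Phys. Rev. B **37**, 5186 (1988).

[7] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[8] K.-L. Cai and M. Cheng, arXiv:2401.09548.

[9] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026), github.com/openai/math.

[10] S. Lu, arXiv:2611.11049.

[11] C. Rayudu and J. Takahashi, arXiv:2607.10765.

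[12] S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

[13] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[14] K. Nomura and M. Yamada, Phys. Rev. B **43**, 8217 (1991).

[15] B. S. Shastry and B. Sutherland, Phys. Rev. Lett. **65**, 243 (1990).

[16] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Chap. V.

[17] T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016); P. Pietzonka, A. C. Barato and U. Seifert, arXiv:1512.01221; K. Proesmans and C. Van den Broeck, arXiv:1708.07032.

[18] J. L. Lebowitz, Commun. Math. Phys. **28**, 313 (1972); B. Simon, ibid. **31**, 127 (1973).

[19] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).

[20] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[21] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

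[22] R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem IX.3.1.

[23] W. Kohn, Phys. Rev. **133**, A171 (1964).

[24] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[25] M. B. Hastings, Phys. Rev. Lett. **93**, 126402 (2004).

[26] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); M. B. Hastings and T. Koma, ibid. **265**, 781 (2006).
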